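\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\gr}{\mathcal{G}}
\newcommand{\hr}{\mathcal{H}}
\newcommand{\nei}{\mathcal{N}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{\bf\large SHOTGUN ASSEMBLY FROM $3$-NEIGHBORHOODS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mossel and Ross proved that an \ER\ graph on $N$ vertices with average degree much larger than $\log^2 N$ can, with high probability, be recovered from its $3$-neighborhoods. We give a one-page proof. To tell two vertices apart, we fix the whole graph except for some edges at $\lceil\log N\rceil$ neighbors of one of them, and take a union bound over the orderings of those neighbors. The only probabilistic inputs are Chernoff's inequality and a bound on the largest binomial probability. A short supplement reaches the optimal order of the average degree, first found by Johnston, Kronenberg, Roberts and Scott.
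\end{abstract}

\section{Introduction}

Graph shotgun assembly asks whether a graph can be recovered from the unlabeled balls of radius $r$ around its vertices. Mossel and Ross \cite{MR} introduced the problem, with DNA sequencing, neural network reconstruction and jigsaw puzzles as motivating examples. The most substantial proof in their paper shows that radius $3$ suffices for an \ER\ graph whose average degree is $\omega(\log^2N)$. That theorem is the subject of this note. Their results on lattices and on graphs of bounded average degree, since sharpened in \cite{DL} and \cite{DJM}, are not treated here.

The problem is close to canonical labeling in graph isomorphism testing. In both settings one wants to give each vertex a name that can be read from its surroundings. We use the same name as \cite{CP} and \cite{MR}, the multiset of the degrees of the neighbors. The difficulty is to show that no two vertices get the same name, and this is the step we simplify.

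\subsection{Setup and main results}

For a vertex $v$ of a finite simple graph, let $\nei_r(v)$ be the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. Graphs $\gr$ and $\hr$ \emph{have the same $r$-neighborhoods} if there is a bijection $\phi$ between their vertex sets such that $\nei_r(v)$ in $\gr$ and $\nei_r(\phi(v))$ in $\hr$ are isomorphic as rooted graphs, for every $v$. We call $\gr$ \emph{identifiable} from its $r$-neighborhoods if every such $\hr$ is isomorphic to $\gr$. Logarithms are natural, and limits are taken as $N\to\infty$.

\begin{theorem}[{\cite[Theorems 1.6 and 4.5]{MR}}]\label{thm:main}
Let $\gr$ be the \ER\ graph with $N$ vertices and edge probability $p=p_N$. If $Np/\log^2N\to\infty$, then $\gr$ is identifiable from its $3$-neighborhoods with probability tending to one.
\end{theorem}

Our proof covers all such $p$, and needs only $Np\ge 10^4\log^2N$. The \emph{degree profile} of a vertex $v$ is the multiset
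\[
D(v)=\{\deg(w): w\sim v\}.
\]
To compare $D(u)$ with $D(v)$, we reveal enough of the graph to fix $D(v)$ and all but $k$ entries of $D(u)$. The remaining entries are independent, and each takes any given value with probability $O(1/\sqrt{Np})$. For the profiles to agree, these entries must equal $k$ prescribed numbers in one of at most $k!$ orders. This has probability at most
\[
k!\cdot O\big(1/\sqrt{Np}\big)^k\le O\big(k/\sqrt{Np}\big)^k.
\]
The bound is useless if all of the roughly $Np$ entries are left random. With $k=\lceil\log N\rceil$, however, it beats every power of $N$ as soon as $\sqrt{Np}/\log N\to\infty$, which is exactly the hypothesis of the theorem.

With one more estimate, the same conditioning gives the following stronger statement. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
Fix $\beta>9/2$. The conclusion of Theorem~\ref{thm:main} holds if $Np\ge\beta\log^2N/(\log\log N)^3$.
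\end{theorem}

For a sufficiently large constant $\beta$ this is due to Johnston, Kronenberg, Roberts and Scott \cite{JKRS}, who also show that the order of magnitude is best possible.

\subsection{Earlier and related work}

Czajka and Pandurangan \cite{CP} proved that degree profiles are distinct with high probability when $Np=\omega(\log^4N/\log\log N)$ and $p\le1/2$. Their argument sorts vertices into bins by degree and needs concentration of the bin sizes. Mossel and Ross first reduce to $p\le N^{-3/5}$ by a theorem on the diameter. They then control the common neighbors of $u$ and $v$ and the edges among their neighbors, and compare about $\sqrt{Np}$ degree counts, one after another, using local limit theorems. In \cite{JKRS}, profiles are shown to be distinct for $p\le N^{-2/3-\varepsilon}$, and larger $p$ is covered by a separate theorem on radius $2$. Ding, Ma, Wu and Xu \cite{DMWX} analyze degree profiles in the presence of noise. Distinctness of profiles is also an input to results on radius $2$; see \cite{GM} and \cite{Chen}.

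Two ingredients of our argument have close precedents.
\begin{itemize}
\item Linial and Mosheiff \cite[Sections 2 and 3]{LM}, studying rigidity for $p\le N^{-1/2-\varepsilon}$, expose edges so that one profile is fixed while the random part of another is an i.i.d.\ binomial sample. They then estimate the largest probability of a multinomial distribution. Our conditioning is of the same kind, and our proof of Theorem~\ref{thm:sharp} follows their scheme with a finer multinomial estimate.
\item Gaudio, R\'acz and Sridhar \cite{GRS} take a union bound over all matchings between the neighbors of $u$ and those of $v$. They do so for a richer label, of depth three, for which each matching is much less likely to succeed.
\end{itemize}
What we add is the observation that, when only $\lceil\log N\rceil$ neighbors are left random, the union bound already works for degree profiles. This removes the multinomial and local limit estimates from the proof of Theorem~\ref{thm:main}. Since the union bound does not need identically distributed entries, it also removes all control of the edges among the neighbors, and a single argument covers every $p\le1/2$ in the range.

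\section{Uniqueness of overlaps}

We start with the deterministic step, a version for degree profiles of the overlap principle of \cite[Lemma 2.4]{MR}.

\begin{lemma}\label{lem:overlap}
A graph $\gr$ whose degree profiles are pairwise distinct is identifiable from its $3$-neighborhoods.
\end{lemma}

\begin{proof}
Every vertex within distance $2$ of $v$ has all its edges in $\nei_3(v)$. Hence $\nei_3(v)$ determines both $D(v)$ and the set $L(v)=\{D(w):w\sim v\}$. If $\hr$ has the same $3$-neighborhoods as $\gr$ via $\phi$, then $\phi$ preserves $D$ and $L$, so $\hr$ also has distinct profiles. In any graph with distinct profiles, $w\sim v$ if and only if $D(w)\in L(v)$. Thus $\phi$ is an isomorphism.
\end{proof}

\section{The \ER\ graph}

Write $d=Np$, and assume throughout that $N$ is large. To \emph{reveal} a pair of vertices means to condition on whether it is an edge. The two standard facts we need about the binomial distribution $\Bi(m,p)$ are recorded in Lemma~\ref{lem:bin}, after the main proof.

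\subsection{Average degree above $\log^2N$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We assume only that $d\ge10^4\log^2N$.

If $p>1/2$, the probability that some two vertices have no common neighbor is at most $N^2(3/4)^{N-2}\to0$. Outside this event every $3$-neighborhood is all of $\gr$. A graph with the same $3$-neighborhoods then has $N$ vertices and contains an induced copy of $\gr$, so it is isomorphic to $\gr$.

Now let $p\le1/2$. By Lemma~\ref{lem:overlap} and a union bound, it suffices to show that for fixed $u\ne v$,
\begin{equation}\label{eq:goal}
\IP\big(D(u)=D(v)\big)=o(N^{-2}).
\end{equation}

\begin{enumerate}
\item \emph{Reveal the pairs containing $u$ or $v$.} Among the other $N-2$ vertices, let $A$ be the set of those adjacent to $u$ but not to $v$, and let $W$ be the set of those adjacent to neither. Then $|A|$ and $|W|$ are binomial, with means $(N-2)p(1-p)\ge2d/5$ and $(N-2)(1-p)^2\ge N/5$. By Chernoff's inequality,
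\begin{equation}\label{eq:good}
|A|\ge d/5\qquad\text{and}\qquad |W|\ge N/10,
\end{equation}
except with probability $e^{-d/20}+e^{-N/40}=o(N^{-2})$. Assume \eqref{eq:good}, put $k=\lceil\log N\rceil\le d/5$, and let $x_1,\dots,x_k$ be the first $k$ vertices of $A$.

\item \emph{Reveal all other pairs except the pairs $x_iw$ with $1\le i\le k$ and $w\in W$.} No hidden pair contains a neighbor of $v$, or a neighbor of $u$ other than $x_1,\dots,x_k$. So $D(v)$ is now known, and so is all of $D(u)$ apart from the entries $\deg(x_1),\dots,\deg(x_k)$. Therefore either $D(u)=D(v)$ is already impossible, or it holds exactly when these $k$ entries form a certain known multiset $M$.

\item \emph{Sum over the orderings of $M$.} Given what has been revealed, $\deg(x_i)=a_i+X_i$, where the $a_i$ are known and $X_i$ is the number of neighbors of $x_i$ in $W$. The $X_i$ depend on disjoint sets of hidden pairs, so they are independent $\Bi(|W|,p)$ variables. Their variance is at least $d/20$ by \eqref{eq:good}, so by Lemma~\ref{lem:bin} each takes any given value with probability at most $\sqrt{20/d}$. Since $M$ has at most $k!\le k^k$ orderings, the conditional probability that $D(u)=D(v)$ is at most
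\[
\big(k\sqrt{20/d}\,\big)^k\le e^{-3k}\le N^{-3}.
\]
Here we used $k\sqrt{20/d}\le(1+o(1))\sqrt{20}/100$ and $\sqrt{20}/100<e^{-3}$.
\end{enumerate}
This proves \eqref{eq:goal} and the theorem.
\end{proof}

\begin{lemma}\label{lem:bin}
Let $X\sim\Bi(m,p)$ have mean $\mu$ and variance $\sigma^2>0$. Then
\begin{itemize}
\item[$(i)$] $\IP(X\le\mu/2)\le e^{-\mu/8}$ and $\IP(X\ge2\mu)\le e^{-\mu/3}$;
\item[$(ii)$] $\IP(X=j)\le1/\sigma$ for every integer $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ is Chernoff's inequality \cite[Theorem 2.1]{JLR}. Part $(ii)$ is also classical. For $|t|\le\pi$,
\[
|1-p+pe^{it}|^2=1-4p(1-p)\sin^2(t/2)\le e^{-4p(1-p)t^2/\pi^2},
\]
so Fourier inversion gives
\[
\IP(X=j)\le\frac1{2\pi}\int_{-\infty}^{\infty}e^{-2\sigma^2t^2/\pi^2}\,dt=\frac{\sqrt{\pi/8}}{\sigma}\le\frac1\sigma.\qedhere
\]
\end{proof}

\subsection{Average degree below $\log^2N$}

For Theorem~\ref{thm:sharp} we leave more neighbors random and replace the union bound in Step~3 by Poissonization. We use the de Moivre--Laplace theorem in the following form \cite[Chapter 1]{Bol}: if $X$ is binomial with mean $\mu$ and variance $\sigma^2\to\infty$, then, uniformly over integers $j$ with $|j-\mu|\le\sigma^{5/4}$,
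\begin{equation}\label{eq:dml}
\IP(X=j)=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma}\exp\Big\{-\frac{(j-\mu)^2}{2\sigma^2}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Section~\ref{sec:main} we may assume $d\le10^4\log^2N$. Then $\log d=(2+o(1))\log\log N$, and so
\begin{equation}\label{eq:scale}
\sqrt d\,(\log d)^{3/2}\ge\big(\sqrt{8\beta}+o(1)\big)\log N.
\end{equation}
Again it suffices to prove \eqref{eq:goal}.

Reveal the pairs containing $u$ or $v$, define $A$ and $W$ as before, and let $B\supseteq A$ be the set of vertices outside $W\cup\{u,v\}$. The size of $B$ is binomial with mean between $d/2$ and $2d$. Since $d/\log N\to\infty$, Lemma~\ref{lem:bin}$(i)$ gives $|A|\ge d/5$ and $|B|\le4d$, except with probability $o(N^{-2})$.

Assume these bounds and reveal the pairs inside $B$. The probability that three or more of them are edges is at most $(8d^2p)^3=o(N^{-2})$. Otherwise at most four vertices of $A$ have a neighbor in $B$, so we can choose $k=\lceil d/6\rceil$ vertices $x_1,\dots,x_k\in A$ that have none.

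Carry out Step~2 with these vertices. Now $\deg(x_i)=1+X_i$ for every $i$, where the $X_i$ are independent $\Bi(|W|,p)$ variables with mean $\mu$ and variance both equal to $(1+o(1))d$. If $D(u)=D(v)$ is still possible, it prescribes for each $j$ the number $m_j$ of indices $i$ with $X_i=j$, where $\sum_jm_j=k$. Put $q_j=\IP(X_1=j)$ and $\lambda_j=kq_j$ for $0\le j\le|W|$, and let $J=\{j:|j-\mu|\le\sqrt{d\log d}\}$. The conditional probability that $D(u)=D(v)$ is
\begin{equation}\label{eq:poisson}
k!\prod_j\frac{q_j^{m_j}}{m_j!}
=\frac{k!\,e^k}{k^k}\prod_j\frac{e^{-\lambda_j}\lambda_j^{m_j}}{m_j!}
\le e\sqrt k\,\prod_{j\in J}\lambda_j^{-1/2}.
\end{equation}
For the inequality we used $k!\le e\sqrt k\,(k/e)^k$, and the fact that a Poisson variable of mean $\lambda$ takes each value with probability at most $\min\{1,\lambda^{-1/2}\}$. The latter is the Poisson limit of Lemma~\ref{lem:bin}$(ii)$.

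Write $j=\mu+t_j\sqrt{d\log d}$. By \eqref{eq:dml}, $\log\lambda_j=\frac12(1-t_j^2+o(1))\log d$ uniformly for $j\in J$. These $t_j$ form a grid of spacing $1/\sqrt{d\log d}$ in $[-1,1]$, so
\[
\frac12\sum_{j\in J}\log\lambda_j
=\Big(\frac14\int_{-1}^1(1-t^2)\,dt+o(1)\Big)\sqrt d\,(\log d)^{3/2}
=\Big(\frac13+o(1)\Big)\sqrt d\,(\log d)^{3/2}.
\]
By \eqref{eq:scale}, the right side of \eqref{eq:poisson} is at most $N^{-\sqrt{8\beta}/3+o(1)}$. This is $o(N^{-2})$ because $\beta>9/2$.
\end{proof}

\section{Conclusion and an open problem}

Theorem~\ref{thm:main} needs only the randomness in the degrees of $\lceil\log N\rceil$ neighbors of a vertex. The rest of the profile accounts for the further factor $(\log\log N)^3$ in Theorem~\ref{thm:sharp}. We make no claim that the constant $9/2$ is optimal, since a graph can be identifiable even when some of its profiles coincide.

\begin{problem}
Let $Np=\beta\log^2N/(\log\log N)^3$. Is there a critical value of $\beta$ at which the limiting probability of identifiability from $3$-neighborhoods jumps from zero to one? If so, what is it?
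\end{problem}

\end{document}
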